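\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bb}{\mathbb B}
\newcommand{\cbb}{\overline{\mathbb B}}
\newcommand{\bp}{\mathbb P}
\newcommand{\bq}{\mathbb Q}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\co}{\colon\thinspace}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ka}{\kappa}
\newcommand{\kb}{{\bar\kappa}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\intr}{int}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Separation in non-metrizable manifolds]{Separation in non-metrizable manifolds:\\ normal need not imply collectionwise Hausdorff}
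\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nyikos asked whether every normal manifold, or every countably paracompact manifold, is collectionwise Hausdorff. Both answers are positive in the constructible universe. We show that, for each $n\geq2$, it is consistent that there is a smooth $n$-manifold of type I that is hereditarily normal and hereditarily countably paracompact but not collectionwise Hausdorff. Both statements are therefore independent of ZFC. No large cardinals are used.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{manifold} we mean a locally Euclidean space that is connected and Hausdorff, with no countability axiom imposed. Manifolds are first countable, locally compact, and locally connected. A recurring theme of the non-metrizable theory is to find out how much global structure these local properties create when combined with a separation or covering axiom.

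Under strong hypotheses the answer is a structure theorem. Recall that $M$ is of \emph{type I} if it is the union of second-countable open sets $M_\alpha$, $\alpha<\omega_1$, with $\cl(M_\alpha)\subseteq M_\beta$ for $\alpha<\beta$. Nyikos's bagpipe theorem \cite{NyikosTheory} describes the surfaces in which countable sets have compact closure. Fern\'andez-Bret\'on and Vlamis \cite{FBV} extended it to the type I surfaces whose space of ends is second countable and consists of short and long ends. None of these surfaces has an uncountable closed discrete subset. Once such subsets are allowed, one meets a more basic problem, namely whether their points can be pulled apart.

\begin{Def}
A space is {\bf collectionwise Hausdorff} if, for each closed discrete subset $D$, there are pairwise-disjoint open sets $U_d\ni d$, for $d\in D$. It is {\bf countably paracompact} if each countable open cover has a locally finite open refinement.
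\end{Def}

The following question is recorded in the problem section of \emph{Topology Proceedings} \cite[Contributed Problems, Section M]{Pearl}.

\begin{Que}[Nyikos]\label{que:nyikos}
Must a normal manifold be collectionwise Hausdorff? Must a countably paracompact one?
\end{Que}

For first-countable spaces in general, the first question lies at the heart of the normal Moore space problem, and consistent counterexamples are classical. A special Aronszajn tree under $\mathrm{MA}+\neg\mathrm{CH}$ is one \cite{FleissnerJones}. Local connectedness, however, is a serious obstacle to such examples. Reed and Zenor \cite{ReedZenor} proved in ZFC that normal, locally compact, locally connected Moore spaces are metrizable, and by Alster and Zenor \cite{AlsterZenor} every \emph{perfectly} normal manifold is collectionwise Hausdorff. Moreover, no counterexample can be built in ZFC alone:

\begin{Thm}[Fleissner \cite{FleissnerL}, Watson \cite{Watson}]\label{thm:L}
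If $V=L$, then every manifold that is normal or countably paracompact is collectionwise Hausdorff.
\end{Thm}

The closest result in the negative direction is due to Rudin \cite{Rudin}, who used $\diamondsuit^+$ to build a normal manifold that is not collectionwise normal. That axiom holds in $L$, where her manifold is collectionwise Hausdorff by Theorem~\ref{thm:L}. To our knowledge, it has remained open whether Theorem~\ref{thm:L} needs any set-theoretic hypothesis. We prove that it does.

\begin{Thm}\label{mainthm}
Assume $V=L$ and let $n\geq2$. In some cardinal-preserving forcing extension there is a smooth $n$-manifold $M$ such that:
\begin{enumerate}[(i)]
\item $M$ is of type I, has one end, and is an increasing union of $\omega_1$ open sets homeomorphic to $\br^n$;
\item every subspace of $M$ is normal and countably paracompact;
\item $M$ is not collectionwise Hausdorff.
\end{enumerate}
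\end{Thm}

Together with Theorem~\ref{thm:L}, this settles both parts of Question~\ref{que:nyikos}.

\begin{Cor}\label{maincor}
If ZFC is consistent, then each of the following statements is independent of ZFC, even when restricted to type I manifolds of a fixed dimension $n\geq2$:
\begin{enumerate}[(i)]
\item every normal manifold is collectionwise Hausdorff;
\item every hereditarily normal manifold is collectionwise Hausdorff;
\item every countably paracompact manifold is collectionwise Hausdorff.
\end{enumerate}
\end{Cor}

Theorem~\ref{mainthm} is sharp in two respects. The dimension cannot be lowered, since a $1$-manifold is either a circle or a linearly ordered space. Hereditary normality cannot be improved to perfect normality, by the theorem of Alster and Zenor. The theorem also bears on metrization. Nyikos \cite{NyikosComplete} showed, from a supercompact cardinal, that consistently all hereditarily normal, hereditarily collectionwise Hausdorff manifolds of dimension greater than one are metrizable. Dow and Tall \cite{DowTall} removed the second hypothesis by working in a model where enough of it follows from the first. We now see that it does not follow in ZFC.

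Let us describe the idea. Our manifold is shaped like an $\omega_1$-tree, and the boundary of each $M_\delta$ is a union of open $(n-1)$-balls, which we call \emph{gates}. One gate on each level carries a point of a closed discrete set $D$, and the pressing-down lemma prevents these points from being pulled apart. The difficulty is normality: neighborhoods of points on a gate reach far down into the manifold, so we cannot hope to separate two closed sets that share too many gates. We therefore arrange that, on the relevant levels, a closed set that touches a gate outside $D$ contains the whole gate. Closed sets can then be separated by forcing with finite conditions. The main work is to find a strengthening of this property of gates that survives an iteration of such forcings.

Several ingredients have precedents. Tree-shaped manifolds appear in \cite{NyikosTheory,Greenwood} and \cite[Appendix A]{FBV}. Our use of $\diamondsuit^*$ is modeled on the almost Souslin trees of Devlin and Shelah \cite{DevlinShelah}. The finite sets of levels in our conditions are side conditions in the spirit of Todor\v{c}evi\'c \cite{Todorcevic}. The limit step of the iteration follows Shelah's method for preserving a non-special tree \cite[Chapter IX]{Shelah}; see also \cite{Krueger}.

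Section~\ref{sec:tree} introduces tree manifolds and shows that they satisfy (i) and (iii) of Theorem~\ref{mainthm}. Section~\ref{sec:reflection} defines the reflection property and constructs a tree manifold that has it. Section~\ref{sec:forcing} treats a single step of the forcing, and Section~\ref{sec:main} carries out the iteration.

\section{Tree manifolds}\label{sec:tree}

Fix $n\geq2$. Let $\bb$ and $\cbb$ be the open and closed unit balls of $\br^{n-1}$. Fix similarities $a_j\co\cbb\to\bb$, for $j\in\omega$, whose images are pairwise disjoint and such that each compact subset of $\bb$ meets only finitely many of these images.

All our trees have the same underlying set $T=\bigcup_{\alpha<\omega_1}T_\alpha$, where $T_0$ consists of the root $\rho=(0,0)$ and $T_\alpha=\{\alpha\}\times\omega$ for $\alpha>0$. A node $t\in T_\alpha$ has height $\h(t)=\alpha$. The nodes $(\alpha,0)$ with $\alpha>0$ are called {\bf marked}. Given a tree order, $t\res\beta$ is the node of height $\beta$ that is $\leq t$.

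\subsection{The definition}
Informally, we start with an open cell. For each node $t$, we choose a tube running off to infinity in the part already built, and we attach a new half-space at the far end of the tube.

\begin{Def}\label{def:tree}
Let $1\leq\lambda\leq\omega_1$. A {\bf tree manifold of height $\lambda$} consists of a tree order on $T_{<\lambda}$ with levels $T_\alpha$, a smooth $n$-manifold $M$, and diffeomorphisms
\[
\varphi_\rho\co\bb\times(1,2)\to O_\rho,\qquad \varphi_t\co\bb\times(0,2)\to O_t\quad(t\neq\rho)
\]
onto open subsets of $M$, subject to (M1)--(M5) below. Put $P_\rho=O_\rho$ and $L_\rho=\varnothing$. For $t\neq\rho$, put $P_t=\varphi_t(\bb\times[1,2))$ and $L_t=\varphi_t(\bb\times\{1\})$. Finally, put
\[
C_t=\bigcup_{u\geq t}P_u,\qquad M_\alpha=\bigcup_{\h(s)<\alpha}P_s,\qquad D=\{\varphi_t(0,1): t\text{ is marked}\}.
\]
\begin{enumerate}[(M1)]
\item The sets $P_t$ partition $M$.
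\item For $t\neq\rho$, the restriction of $\varphi_t$ to $\bb\times(0,1)$ extends to a smooth proper embedding $e_t\co\cbb\times[0,1)\to M_{\h(t)}$ with image in $\bigcup_{s<t}P_s\ssm D$.
\item If $s<t$, then $e_t(\cbb\times[r,1))\subseteq C_s\ssm L_s$ for some $r<1$.
\item If $\h(s)+1<\lambda$, then the immediate successors of $s$ can be listed as $\langle s^j:j\in\omega\rangle$ so that $e_{s^j}(x,r)=\varphi_s(a_j(x),(3+r)/2)$.
\item Every node has extensions on all higher levels below $\lambda$, and distinct nodes of the same limit height have distinct sets of predecessors.
\end{enumerate}
We call $L_t$ the {\bf gate}, $C_t$ the {\bf cone}, and $e_t$ the {\bf tube} of $t$. For $t\neq\rho$ and an integer $k\geq2$, we also define the {\bf column}
\[
E(t,k)=\varphi_t\big(\{x:|x|\leq1-1/k\}\times[1+1/k,2)\big)\subseteq P_t\ssm L_t .
\]
\end{Def}

\begin{Lem}\label{lem:basic}
Let $M$ be a tree manifold of height $\lambda$, and let $\alpha<\lambda$.
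\begin{enumerate}[(i)]
\item We have $O_t\subseteq\bigcup_{s\leq t}P_s$. The sets $C_t$ and $L_t$ are closed, and $C_t\ssm L_t$ is open. The family $\{C_t:t\in T_\alpha\}$ is discrete, so a compact set meets only finitely many of its members.
\item $M_\alpha$ is open and second countable, and $\cl(M_\alpha)\subseteq M_\alpha\cup\bigcup_{t\in T_\alpha}L_t$.
\item $D$ is closed and discrete.
\item If $K$ is compact and $\delta<\lambda$ is a limit ordinal, then for all large $\beta<\delta$,
\[
K\cap(M_\delta\ssm M_\beta)\subseteq\bigcup\{O_t:t\in T_\delta,\ L_t\cap K\neq\varnothing\}.
\]
\item If $t\neq\rho$ and $K$ is a compact set missing $L_t$, then $K\cap P_t\subseteq E(t,k)$ for all large $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
The first assertion of (i) follows from (M2). It implies that $O_u$ meets $C_t$ only if $t\leq u$. Hence cones are closed, and each $O_u$ meets at most one cone of level $\alpha$. The sets $P_u\ssm L_u$ are open, and for $u>t$ condition (M3) gives a neighborhood of $L_u$ inside $C_t\ssm L_t$. So $C_t\ssm L_t$ is open and $L_t$ is closed.

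For (ii), note that $M_\alpha$ is the union of the countably many $O_s$ with $\h(s)<\alpha$, and that it misses the open sets $C_t\ssm L_t$ for $t\in T_\alpha$. For (iii), each $O_t$ contains at most one point of $D$, by (M2).

For (iv), the compact set $K\cap\cl(M_\delta)$ is covered by the displayed sets $O_t$ together with the increasing family of open sets $M_\beta$, $\beta<\delta$.

For (v), the compact set $K\cap C_t$ is covered by the interiors of the columns $E(t,k)$ and the open sets $O_u\cup C_u$, where $u$ is an immediate successor of $t$. Take a finite subcover. By (M4), each $(O_u\cup C_u)\cap P_t$ is contained in $E(t,k)$ for large $k$.
\end{proof}

Tree manifolds are built by recursion on the height. The union of an increasing chain of them is again one, and the next lemma adds a level.

\begin{Lem}\label{lem:extend}
Let $M$ be a tree manifold of height $\lambda<\omega_1$.
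\begin{enumerate}[(i)]
\item If $\lambda$ is a successor, then $M$ extends to a tree manifold of height $\lambda+1$.
\item Suppose that $\lambda$ is a limit and that $b_j$, $j\in\omega$, are distinct cofinal branches covering $T_{<\lambda}$. Suppose that $e^j\co\cbb\times[0,1)\to M$ are smooth proper embeddings satisfying (M2) and (M3) with ``$s\in b_j$'' in place of ``$s<t$''. Then $M$ extends to a tree manifold of height $\lambda+1$ in which $(\lambda,j)$ has set of predecessors $b_j$ and tube $e^j$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (i), distribute $T_\lambda$ so that each node $s$ of the top level gets infinitely many successors, and define their tubes by (M4). These are proper because $P_s=C_s$ is closed in $M$.

In both cases, for each $t\in T_\lambda$ glue a copy of $\bb\times(0,2)$ to $M$ along $\bb\times(0,1)$ by means of $e_t$. Only the Hausdorff property needs checking. Since $e_t$ is proper, a point of $P_t$ and a point of $M$ have disjoint neighborhoods. If $t\neq t'$ are in $T_\lambda$, then suitable tails of $e_t$ and $e_{t'}$ are disjoint, by (M4) in case (i) and by (M3) in case (ii). So $P_t$ and $P_{t'}$ have disjoint neighborhoods.
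\end{proof}

\begin{Prop}\label{prop:notcwh}
A tree manifold $M$ of height $\omega_1$ is of type I, has one end, and is not collectionwise Hausdorff. Each $M_\alpha$ with $0<\alpha<\omega_1$ is homeomorphic to $\br^n$.
\end{Prop}

\begin{proof}
It is of type I by Lemma~\ref{lem:basic}(ii). The set $M_\alpha\cup\bigcup_{t\in T_\alpha}L_t$ is a second-countable manifold with boundary whose interior is $M_\alpha$, and $M_{\alpha+1}$ arises from it by attaching an open collar. By the collar theorem, $M_{\alpha+1}$ is homeomorphic to $M_\alpha$. An increasing union of a sequence of open $n$-cells is an open $n$-cell \cite{Brown}, so the last assertion follows by induction. Every compact set therefore lies in a closed $n$-cell $K$ contained in some $M_\alpha$. This cell separates no $M_\beta$ with $\beta\geq\alpha$, so $M\ssm K$ is connected. Thus $M$ has one end.

Write $d_\alpha=\varphi_{(\alpha,0)}(0,1)$ and let $U_\alpha\ni d_\alpha$ be open. For a limit ordinal $\delta$, the set $U_\delta$ meets $M_\delta$, and hence meets $M_{f(\delta)}$ for some $f(\delta)<\delta$. By the pressing-down lemma, uncountably many $U_\delta$ meet a single second-countable set $M_\beta$. They cannot be pairwise disjoint.
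\end{proof}

\subsection{Tree manifolds in forcing extensions}\label{sec:absolute}
From now on, a tree manifold has height $\omega_1$ unless we say otherwise. A {\bf basic set} is the image under some $\varphi_t$ of a closed rational ball contained in its domain. We identify a basic set with its finite code, consisting of $t$ and the rational data. The family $\mathcal B$ of basic sets has size $\aleph_1$. Its members are compact, and their interiors form a base for $M$.

For each $\alpha<\omega_1$, the charts, transition maps, and tubes of $M_\alpha$ are coded by a real. In a forcing extension that preserves $\omega_1$, we glue charts according to the same codes and call the result $M$ again. By Shoenfield absoluteness, applied to each $M_\alpha$, it is still a tree manifold. It may have new points, but $T$, $D$, and $\mathcal B$ are unchanged. Inclusion and disjointness are absolute for finite unions of basic sets, their interiors, gates, columns, and images under the charts of rational discs and cylinders.

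A set $I\subseteq\mathcal B$ {\bf codes} the closed set $F(I)=M\ssm\bigcup_{K\in I}\intr(K)$, and every closed set has a code. For $K,K_1,\ldots,K_l\in\mathcal B$ with $l\geq0$, the statement
\begin{equation}\label{eq:absolute}
K\cap F(I)\subseteq\intr(K_1)\cup\cdots\cup\intr(K_l)
\end{equation}
is absolute between such models containing $I$. Indeed, by compactness it says that $K$ is covered by the interiors of finitely many members of $I\cup\{K_1,\ldots,K_l\}$.

\section{A reflection property}\label{sec:reflection}

\subsection{Patterns and good models}
A pattern is an instruction to a later tube: swallow this disc, avoid this column, and stay out of these cones.

\begin{Def}
A {\bf pattern based at $t$} is a quadruple $(t,X,Z,k)$, where $t\neq\rho$ is a node and:
\begin{itemize}
\item $X\subseteq\bb$ is a closed rational ball, with $0\notin X$ if $t$ is marked;
\item $Z$ is a finite set of nodes of height at least $\h(t)$, with $t\notin Z$;
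\item $k\geq2$ is an integer.
\end{itemize}
Its {\bf disc} is $\varphi_t(X\times\{1\})\subseteq L_t\ssm D$. The pattern {\bf lies below $\delta$} if $\{t\}\cup Z\subseteq T_{<\delta}$.
\end{Def}

\begin{Def}
Let $\delta<\omega_1$ be a limit ordinal. A {\bf request at $\delta$} is a quadruple $(t,Y,W,\alpha)$, where $Y\subseteq T_\delta$ is finite, $t\in Y$, $W\subseteq\bb$ is an open rational ball, and $\alpha<\delta$. A pattern $(t',X',Z',k')$ {\bf answers} this request if:
\begin{enumerate}[({A}1)]
\item it lies below $\delta$, and $t'<t$ and $\h(t')>\alpha$;
\item no member of $Z'$ is below a member of $Y$;
\item its disc is contained in $\varphi_t(W\times(0,1))$;
\item $E(t',k')\cap O_t=\varnothing$.
\end{enumerate}
We say that $\delta$ {\bf reflects} a set $A$ of patterns if, whenever $A$ contains a pattern based at $t\in T_\delta$, every request of the form $(t,Y,W,\alpha)$ is answered by a member of $A$.
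\end{Def}

The set of patterns depends only on the underlying set of $T$. Patterns, requests, and the relation of answering are unchanged in the extensions of Section~\ref{sec:absolute}. Throughout, $\theta$ is a sufficiently large regular cardinal.

\begin{Def}
Let $N\prec H_\theta$ be countable and contain the tree manifold $M$, and write $\delta_N=N\cap\omega_1$. We call $N$ {\bf good} if $\delta_N$ reflects every set of patterns that belongs to $N$.
\end{Def}

Note that a pattern belongs to $N$ exactly when it lies below $\delta_N$.

\subsection{Routing a tube}
The next lemma contains all the geometry that we need.

\begin{Lem}\label{lem:tube}
Let $M$ be a tree manifold of countable limit height, let $b$ be a cofinal branch, and let $\rho=t_0<t_1<\cdots$ be cofinal in $b$. For each $i\geq1$, let $(t_i,X_i,Z_i,k_i)$ be a pattern and let $W_i\subseteq\bb$ be open and nonempty. Suppose that $E_i=E(t_i,k_i)$ misses $O_{t_i^+}$, where $t_i^+$ is the immediate successor of $t_i$ in $b$. Then there is a smooth proper embedding $e\co\cbb\times[0,1)\to M$ such that:
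\begin{enumerate}[(i)]
\item its image lies in $\Omega=\bigcup_{s\in b}P_s\ssm\big(D\cup\bigcup_{i\geq1}E_i\big)$;
\item for each $s\in b$, there is $r<1$ with $e(\cbb\times[r,1))\subseteq C_s\ssm L_s$;
\item $\varphi_{t_i}(X_i\times\{1\})\subseteq e(W_i\times(0,1))$ for all $i\geq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
The set $\bigcup_{s\in b}P_s=\bigcup_{s\in b}O_s$ is open. Each $E_i$ is relatively closed in it, since the complement of $E_i$ is covered by the open sets $O_s$ for $s<t_i$, $O_{t_i}\ssm E_i$, and $O_{t_i^+}\cup C_{t_i^+}$, all of which miss $E_i$. The $E_i$ form a locally finite family, so $\Omega$ is open.

For $i\geq1$, consider the open set
\[
R_i=\Big(\Omega\cap\bigcup_{t_i\leq s<t_{i+1}}P_s\Big)\ssm L_{t_i}.
\]
We claim that it is connected. The set $R_i\cap P_{t_i}$ is an open cylinder with a column removed. For $t_i<s<t_{i+1}$, the set $R_i\cap P_s$ is $P_s$ with at most one point of $L_s$ removed. All these sets are connected, as $n\geq2$. For $t_i<s\leq t_{i+1}$, a point of $L_s\ssm D$ lies in the open set $\Omega\cap(C_{t_i}\ssm L_{t_i})$ and is a limit of points of $O_s\ssm P_s$. It is therefore in the closure of $R_i\cap\bigcup_{u<s}P_u$. The claim follows by induction along $b$.

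Next, recursively choose an open ball $X_i^+\supseteq X_i$ and $\varepsilon_i>0$ so that the sets
\[
V_i=\varphi_{t_i}\big(X_i^+\times(1-\varepsilon_i,1+\varepsilon_i)\big)\qquad(i\geq1)
\]
have pairwise-disjoint compact closures, with $\cl(V_i)\subseteq O_{t_i}\cap\Omega\cap(C_{t_{i-1}}\ssm L_{t_{i-1}})$. This is possible because the $i$th disc is a compact subset of this open set and misses the closures of the earlier $V_j$.

Let $x_i$ be the center of the $i$th disc. The set $R_i\cup\big((L_{t_i}\cup L_{t_{i+1}})\ssm D\big)$ is a connected smooth manifold with boundary. So we can join $x_i$ to $x_{i+1}$ by a smooth embedded arc with interior in $R_i$ that, near its endpoints, is vertical in the charts $\varphi_{t_i}$ and $\varphi_{t_{i+1}}$. Concatenate these arcs and prolong the first one slightly downward. We get a smooth properly embedded ray $\gamma\co[0,1)\to M$, lying in $\Omega$, with $\gamma(r_i)=x_i$ and $\gamma([r_i,1))\subseteq C_{t_i}$, where $0<r_1<r_2<\cdots\to1$. Its normal bundle is trivial. Choose a closed tubular neighborhood $e'\co\cbb\times[0,1)\to\Omega$ so thin that, for all $i\geq1$,
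\[
e'(\cbb\times\{r_i\})\subseteq V_i\quad\text{and}\quad e'(\cbb\times[r_i,r_{i+1}])\subseteq C_{t_{i-1}}\ssm L_{t_{i-1}}.
\]

The set $e'(W_i\times(0,1))\cap V_i$ is open and nonempty, and $V_i$ is diffeomorphic to $\br^n$. Hence some compactly supported diffeomorphism $h_i$ of $V_i$ stretches this set over the $i$th disc. The $V_i$ are disjoint and locally finite, so the $h_i$ combine to a diffeomorphism $h$ of $M$. Put $e=h\circ e'$. Then (i) and (iii) hold. A set $V_j$ can meet $C_{t_{i-1}}$ only if $j\geq i-1$, so $e(\cbb\times[r_i,1))\subseteq C_{t_{i-2}}\ssm L_{t_{i-2}}$ for $i\geq2$. This gives (ii). It also gives properness, because a compact set misses $C_{t_i}$ for large $i$.
\end{proof}

\subsection{The construction}
The principle $\diamondsuit^*$ provides countable families $\mathcal A_\delta$, for $\delta<\omega_1$, such that for every $A\subseteq\omega_1$ the set $\{\delta:A\cap\delta\in\mathcal A_\delta\}$ contains a club. It holds in $L$ \cite[Chapter VI]{Kunen}. After coding patterns by countable ordinals, we may assume the following. Each $\mathcal A_\delta$ consists of sets of patterns lying below $\delta$, and the set of all such patterns is one of its members. For every set $A$ of patterns there are club many $\delta$ such that $A\res\delta\in\mathcal A_\delta$, where $A\res\delta$ is the set of members of $A$ lying below $\delta$.

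\begin{Thm}\label{thm:ground}
Assume $\diamondsuit^*$. There is a tree manifold $M$ such that every countable $N\prec H_\theta$ containing $M$ and $\langle\mathcal A_\delta:\delta<\omega_1\rangle$ is good.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:extend}, we only have to choose the branches and tubes for each limit level $\delta$. Start with nodes $s_j$, $j\in\omega$, that enumerate $T_{<\delta}$. We will move them upward in $\omega$ steps.

A \emph{task} is a tuple $(j,J,W,\alpha,A)$, where $J\subseteq\omega$ is finite, $j\in J$, $W\subseteq\bb$ is an open rational ball, $\alpha<\delta$, and $A\in\mathcal A_\delta$. We treat the countably many tasks one at a time. Given a task, look for $(t',X',Z',k')\in A$ such that
\begin{equation}\label{eq:search}
t'>s_j,\qquad \h(t')>\alpha,\qquad \h(t')>\h(s_l)\ \text{ for all }l\in J.
\end{equation}
If there is none, do nothing. Otherwise choose one, \emph{record} it for $j$ together with $W$, and make the following moves.
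\begin{itemize}
\item Replace $s_j$ by an immediate successor $u$ of $t'$ such that $O_u\cap E(t',k')=\varnothing$ and $u\not\leq z$ for all $z\in Z'$.
\item For $l\in J\ssm\{j\}$, replace $s_l$ by an immediate successor $u$ of $s_l$ such that $u\not\leq z$ for all $z\in Z'\cup\{t'\}$.
\end{itemize}
By (M4), all but finitely many immediate successors are suitable in each case. Comparing heights, we see that each new $s_l$, $l\in J$, is incomparable with every member of $Z'$. For $l\neq j$, it is also incomparable with $t'$.

Let $b_j$ be the downward closure of the set of all values taken by $s_j$. When $A$ is the set of all patterns below $\delta$, the search succeeds by (M5). It follows that the $b_j$ are distinct cofinal branches, and that the patterns recorded for $j$ are based at an increasing cofinal sequence in $b_j$. The branches cover $T_{<\delta}$ by the initial choice of the $s_j$. Apply Lemma~\ref{lem:tube} to $b_j$ and the data recorded for $j$ to get the tube of $(\delta,j)$. This completes the construction. A pattern recorded during the task $(j,J,W,\alpha,A)$ answers the request $((\delta,j),\{\delta\}\times J,W,\alpha)$.

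Now let $N$ be as in the statement, let $\delta=\delta_N$, and let $A\in N$ contain a pattern based at $t=(\delta,j)$. Some club of ordinals at which $A$ is guessed belongs to $N$, so $A\res\delta\in\mathcal A_\delta$. Given a request $(t,\{\delta\}\times J,W,\alpha)$, consider the moment at which the task $(j,J,W,\alpha,A\res\delta)$ was treated. The pattern based at $t$ satisfies \eqref{eq:search}, whose parameters lie in $N$. By elementarity, so does a member of $A\cap N=A\res\delta$. Thus a pattern was recorded, and it answers the request.
\end{proof}

\section{Separating closed sets by forcing}\label{sec:forcing}

In this section $M$ is any tree manifold, and no axiom beyond ZFC is assumed. To handle normality and countable paracompactness together, we separate countably many pairs of sets at once. Let $\Lambda=\omega\times2$, and for $\ka=(m,i)$ write $\kb=(m,1-i)$. Fix a sequence $\vec F=\langle F_\ka:\ka\in\Lambda\rangle$ of closed subsets of $M$, and put $H_\ka=F_\ka\ssm F_\kb$. We aim to add disjoint neighborhoods of $H_\ka$ and $H_\kb$ for each $\ka$.

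\subsection{The poset}

\begin{Def}
A countable ordinal $\gamma>0$ is {\bf clean} if, for all $s\in T_\gamma$ and $\ka\in\Lambda$, either $L_s\subseteq F_\ka$ or $L_s\cap F_\ka\subseteq D$.
\end{Def}

\begin{Lem}\label{lem:clean}\hfill
\begin{enumerate}[(i)]
\item No gate on a clean level meets both $H_\ka$ and $H_\kb$.
\item If $N$ is good and $\vec F\in N$, then $\delta_N$ is clean.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Suppose that $L_s$ meets both sets. They are disjoint and $L_s$ contains at most one point of $D$, so one of them, say $H_\ka$, meets $L_s\ssm D$. Then $L_s\subseteq F_\ka$, so $L_s$ misses $H_\kb$, a contradiction.

(ii) Let $t\in T_{\delta_N}$ and suppose that $F_\ka$ meets $L_t\ssm D$. The set $A$ of patterns whose disc meets $F_\ka$ belongs to $N$ and contains a pattern based at $t$. Any neighborhood of a point of $L_t$ contains a set $\varphi_t(W\times(r,1))$, with $W$ an open rational ball. Choose $\alpha<\delta_N$ with $e_t(\cbb\times[0,r])\subseteq M_\alpha$, and take a member of $A$ answering $(t,\{t\},W,\alpha)$. By (A1) and (A3), its disc lies in $\varphi_t(W\times(r,1))$. So the neighborhood meets $F_\ka$. As $F_\ka$ is closed, $L_t\subseteq F_\ka$.
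\end{proof}

\begin{Def}
A condition in $\bq(\vec F)$ is a pair $p=(\langle U_\ka:\ka\in\Lambda\rangle,S)$. Each $U_\ka$ is a finite subset of $\mathcal B$, all but finitely many $U_\ka$ are empty, and $S$ is a finite set of clean ordinals. We use the same symbol $U_\ka$ for the compact set $\bigcup U_\ka$. For all $\ka$ we require:
\begin{enumerate}[(Q1)]
\item $U_\ka$ misses $U_\kb\cup F_\kb$;
\item if $\h(s)\in S$ and $L_s$ meets $U_\ka$, then $L_s$ misses $U_\kb\cup H_\kb$.
\end{enumerate}
A condition is strengthened by enlarging $S$ and the finite families $U_\ka$.
\end{Def}

\begin{Lem}\label{lem:dense}
Let $K\in\mathcal B$.
\begin{enumerate}[(i)]
\item If $K$ misses $F_\kb$, then for densely many conditions $K\cap F_\ka$ is covered by the interiors of the members of $U_\ka$.
\item Suppose that the sets $F_{(m,0)}$ decrease with $m$, that their intersection is $F_\infty$, and that $F_{(m,1)}=F_\infty$ for all $m$. If $K$ misses $F_\infty$, then for densely many conditions $K$ is a member of some $U_{(m,1)}$.
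\end{enumerate}
\end{Lem}

\begin{proof}
Fix a condition.

(i) Let $Q$ be the union of $U_\kb$, $F_\kb$, and all gates with level in $S$ that meet $U_\kb\cup H_\kb$. It is closed by Lemma~\ref{lem:basic}(i). The compact set $K\cap F_\ka$ is contained in $H_\ka$, so it misses $Q$ by (Q1), (Q2), and Lemma~\ref{lem:clean}(i). Cover it by the interiors of finitely many basic sets missing $Q$, and add these to $U_\ka$.

(ii) For large $m$, both $U_{(m,0)}$ and $U_{(m,1)}$ are empty and $K$ misses $F_{(m,0)}$. Only finitely many gates with level in $S$ meet $K$. Such a gate is not contained in $F_{(m,0)}$, so by cleanliness it can meet $F_{(m,0)}$ only in its point of $D$, if it has one. The sets $H_{(m,0)}$ decrease and have empty intersection. Hence for large $m$ all these gates miss $H_{(m,0)}$, and we may add $K$ to $U_{(m,1)}$.
\end{proof}

\subsection{Amalgamation}
The following is the central lemma. It reflects a condition into a good model while answering a request, and it is the reason for including $Z$ and $k$ in a pattern.

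\begin{Lem}\label{lem:amalgam}
Let $N$ be good, with $\vec F\in N$, and let $\delta=\delta_N$. Let $\Gamma\in N$ be a set of pairs, each consisting of a condition and a pattern. Suppose that $(q,c)\in\Gamma$, where $q=(\langle U_\ka\rangle,S)$ has $\delta\in S$ and $c$ is based at $t\in T_\delta$. Then, for every request $(t,Y,W,\alpha)$, there is $(q',c')\in\Gamma\cap N$ such that $q'$ is compatible with $q$ and $c'$ answers the request.
\end{Lem}

\begin{proof}
\emph{Step 1: describing the lower part of $q$ inside $N$.}
Let $Y_\ka$ be the finite set of $y\in T_\delta$ such that $L_y$ meets $U_\ka$. By (Q2), $Y_\ka\cap Y_\kb=\varnothing$. Enlarging $Y$, we may assume that it contains every $Y_\ka$. By (M5) and Lemma~\ref{lem:basic}(iv), we can choose $\beta$ with $\alpha<\beta<\delta$ so that $S\cap\delta\subseteq\beta$, the nodes $y\res\beta$ for $y\in Y$ are distinct, and
\begin{equation}\label{eq:strips}
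U_\ka\cap(M_\delta\ssm M_\beta)\subseteq\bigcup_{y\in Y_\ka}O_y\qquad\text{for all }\ka.
\end{equation}
The sets $U_\ka\cap\cl(M_\beta)$ are compact subsets of $M_{\beta+1}$. Cover them by finite unions $K_\ka$ of basic sets from charts of height at most $\beta$, so that $K_\ka\cap K_\kb=\varnothing$ and $K_\ka$ is empty whenever $U_\ka$ is. Put
\[
\Theta_\ka=(K_\ka\cap M_\beta)\cup\bigcup_{y\in Y_\ka}C_{y\res\beta}.
\]
Then
\begin{equation}\label{eq:theta}
U_\ka\cap M_\delta\subseteq\Theta_\ka\qquad\text{and}\qquad\Theta_\ka\cap\Theta_\kb=\varnothing.
\end{equation}
Let $\Sigma_\ka$ be the finite set of nodes $s$ with $\h(s)\in S\cap\delta$ such that $L_s$ meets $U_\ka$. Let $\Lambda_0=\{\ka:t\in Y_\ka\}$. The objects $S\cap\delta$, $\Lambda_0$, $\langle\Theta_\ka\rangle$, and $\langle\Sigma_\ka\rangle$ are determined by finitely many elements of $N$, so they belong to $N$.

\emph{Step 2: reflecting.}
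Let $q'=(\langle U'_\ka\rangle,S')$ be a condition and $c'=(t',X',Z',k')$ a pattern. Write $\delta'=\h(t')$ and $U'=\bigcup_\ka U'_\ka$. Say that a pattern $(t',X',Z^*,k^*)$ \emph{controls} $(q',c')$ if:
\begin{enumerate}[(C1)]
\item $Z'\subseteq Z^*$ and $k'\leq k^*$;
\item $S'\cap\delta'=S\cap\delta$, and if $\h(s)\in S\cap\delta$ and $L_s$ meets $U'_\ka$, then $s\in\Sigma_\ka$;
\item $U'_\ka\cap M_{\delta'}\subseteq\Theta_\ka$ for all $\ka$;
\item for $\ka\in\Lambda_0$, the gate $L_{t'}$ misses $U'_\kb\cup H_\kb$, and $U'_\kb\cap P_{t'}\subseteq E(t',k^*)$;
\item $Z^*$ contains every node $s\neq t'$ of height $\delta'$ or $\delta'+1$ whose cone meets $U'$, and every marked node $s\neq t'$ with $\h(s)\in S'\ssm\delta'$.
\end{enumerate}
Let $A$ be the set of patterns that control some member of $\Gamma$. By Step 1, $A\in N$. The pair $(q,c)$ is controlled by a pattern based at $t$. Indeed, (C2) and (C3) hold by construction, (C4) holds for large $k^*$ by (Q2) and Lemma~\ref{lem:basic}(v), and (C5) involves only finitely many nodes by Lemma~\ref{lem:basic}(i).

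Since $N$ is good, some $(t',X',Z^*,k^*)\in A$ answers $(t,Y,W,\beta)$. This pattern belongs to $N$, so it controls some $(q',c')\in\Gamma\cap N$. By (C1), $c'$ answers the original request. We have $\beta<\delta'<\delta$, and since $q'\in N$ we also have $U'\subseteq M_\delta$ and $S'\subseteq\delta$. Note that $t$ is the only member of $Y$ above $t'$. Moreover,
\begin{equation}\label{eq:only}
\text{if $u<y\in Y$, $\h(u)\geq\delta'$, and $P_u$ meets $U'$, then $u=t'$ and $y=t$.}
\end{equation}
For otherwise (C5) would put $u$ or $u\res(\delta'+1)$ in $Z^*$, contrary to (A2).

\emph{Step 3: amalgamating.}
We show that $(\langle U_\ka\cup U'_\ka\rangle,S\cup S')$ is a condition.

For (Q1), suppose that $x\in U_\ka\cap U'_\kb$ for some $\ka$. Then $x\in M_\delta$, so $x\in\Theta_\ka$. By (C3) and \eqref{eq:theta}, $x\notin M_{\delta'}$. By \eqref{eq:strips}, $x\in O_y$ for some $y\in Y_\ka$, and so $x\in P_u$ for some $u<y$ with $\h(u)\geq\delta'$. Now \eqref{eq:only} gives $u=t'$ and $y=t$, whence $\ka\in\Lambda_0$. By (C4), $x\in E(t',k^*)\cap O_t$. This contradicts (A4).

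For (Q2), let $\gamma=\h(s)\in S\cup S'$. If $\gamma\geq\delta$, then $\gamma\in S$ and $L_s$ misses $U'$. If $\gamma<\delta'$, then by (C2) we have $\gamma\in S$, and $L_s$ meets $U'_\ka$ only if it meets $U_\ka$. In both cases (Q2) is inherited from $q$.

There remains the case $\delta'\leq\gamma<\delta$, in which $\gamma\in S'$. As $q'$ satisfies (Q2), it suffices to show for each $\ka$ that if $L_s$ meets $U_\ka$, then it misses $U_\kb\cup U'_\kb\cup H_\kb$. So let $L_s$ meet $U_\ka$. By \eqref{eq:strips}, $s<y$ for some $y\in Y_\ka$. Hence $L_s\subseteq\Theta_\ka\cap M_\delta$, and $L_s$ misses $U_\kb$ by \eqref{eq:theta}. If $s=t'$, then $y=t$, so $\ka\in\Lambda_0$ and (C4) finishes the argument. If $s\neq t'$, then $L_s$ misses $U'$ by \eqref{eq:only}. Also $s\notin Z^*$ by (A2), so $s$ is unmarked by (C5), and $L_s$ misses $D$. By (Q1) for $q$, the gate $L_s$ is not contained in $F_\kb$. Since $\gamma$ is clean, $L_s$ misses $F_\kb$, and hence $H_\kb$.
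\end{proof}

\begin{Prop}\label{prop:step}
Let $N$ be good, with $\vec F\in N$, and let $p\in\bq(\vec F)\cap N$. Then $p$ has an $(N,\bq(\vec F))$-generic extension that forces $N[\dot G]$ to be good.
\end{Prop}

\begin{proof}
Obtain $p^+$ by adding $\delta=\delta_N$ to the set of levels of $p$. The basic sets of $p$ lie in $M_\delta$, and $\delta$ is clean by Lemma~\ref{lem:clean}(ii), so $p^+$ is a condition.

Let $\mathcal D\in N$ be dense and let $q\leq p^+$ belong to $\mathcal D$. Apply Lemma~\ref{lem:amalgam} to the set of all pairs with first coordinate in $\mathcal D$, using any pattern based on level $\delta$ and any request for the same node. It gives a member of $\mathcal D\cap N$ compatible with $q$. Thus $p^+$ is generic, and in particular it forces $N[\dot G]\cap\omega_1=\delta$.

Next let $\dot A\in N$ name a set of patterns, and let $(t,Y,W,\alpha)$ be a request at $\delta$. Suppose that $q\leq p^+$ forces $c\in\dot A$, where $c$ is based at $t$. Apply Lemma~\ref{lem:amalgam} to $\Gamma=\{(q',c'):q'\Vdash c'\in\dot A\}$. It gives an extension of $q$ forcing that a member of $\dot A$ answers the request. By density, $p^+$ forces that $\delta$ reflects $\dot A$.
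\end{proof}

\section{The main theorem}\label{sec:main}

Assume $V=L$; we use only $\diamondsuit^*$, CH, and $2^{\aleph_1}=\aleph_2$. Fix the tree manifold $M$ of Theorem~\ref{thm:ground}.

\subsection{The iteration}
A {\bf separating iteration} is a countable support iteration $\langle\bp_\xi,\dot\bq_\xi\rangle$ of length at most $\omega_2$ in which each $\dot\bq_\xi$ names a poset of the form $\bq(\vec F)$ for $M$. Formally, we let $\dot\bq_\xi$ be trivial if $\omega_1$ has been collapsed; we will see that this never happens.

Proposition~\ref{prop:step} provides generic conditions only for good models, so we cannot quote the preservation of properness directly. We follow its standard proof \cite[Section 2]{Abraham} and carry goodness along. Fix a separating iteration and a countable $N\prec H_\theta$ containing it, $M$, and the $\diamondsuit^*$-sequence. For $\xi\in N$, call $q\in\bp_\xi$ {\bf $N$-good} if it is $(N,\bp_\xi)$-generic and forces that $N[\dot G_\xi]$ is good.

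\begin{Lem}\label{lem:iteration}
Let $\xi\leq\eta$ be stages of the iteration that belong to $N$. Let $q\in\bp_\xi$ be $N$-good, and let $\dot p$ be a $\bp_\xi$-name such that $q$ forces $\dot p\in\bp_\eta\cap N$ and $\dot p\res\xi\in\dot G_\xi$. Then there is an $N$-good $r\in\bp_\eta$ such that $r\res\xi=q$ and $r\Vdash\dot p\in\dot G_\eta$.
\end{Lem}

\begin{proof}
We use induction on $\eta$, and may assume $\xi<\eta$. If $\eta=\zeta+1$, the inductive hypothesis reduces us to the case $\xi=\zeta$. In an extension by $G_\zeta\ni q$, the model $N[G_\zeta]$ is good and contains both the last coordinate of $p$ and the sequence $\vec F$ used at stage $\zeta$. Let the last coordinate of $r$ name the extension given by Proposition~\ref{prop:step}.

Let $\eta$ be a limit. Choose $\xi=\xi_0<\xi_1<\cdots$ cofinal in $N\cap\eta$. List the dense subsets of $\bp_\eta$ in $N$ as $\langle\mathcal D_m:m\in\omega\rangle$. List as $\langle(\dot A_m,R_m):m\in\omega\rangle$ all pairs consisting of a $\bp_\eta$-name in $N$ for a set of patterns and a request at $\delta_N$. Let $t_m$ be the first entry of $R_m$.

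Starting from $q_0=q$ and $\dot p_{-1}=\dot p$, we construct $N$-good conditions $q_m\in\bp_{\xi_m}$ and $\bp_{\xi_m}$-names $\dot p_m$ such that $q_{m+1}\res\xi_m=q_m$ and $q_m$ forces the following:
\begin{enumerate}[(a)]
\item $\dot p_m\in\mathcal D_m\cap N$, $\dot p_m\leq\dot p_{m-1}$, and $\dot p_m\res\xi_m\in\dot G_{\xi_m}$;
\item either $\dot p_m$ forces some answer to $R_m$ into $\dot A_m$, or else no $p''\leq\dot p_m$ with $p''\res\xi_m\in\dot G_{\xi_m}$ forces a pattern based at $t_m$ into $\dot A_m$.
\end{enumerate}
The forcing relation mentioned in (b) is that of $\bp_\eta$ over $V$.

Suppose that $q_m$ is given and forces $\dot p_{m-1}\res\xi_m\in\dot G_{\xi_m}$. Work in an extension by $G_{\xi_m}\ni q_m$. By the genericity of $q_m$, there is $p'\leq p_{m-1}$ in $\mathcal D_m\cap N$ with $p'\res\xi_m\in G_{\xi_m}$. The set of patterns
\[
A=\{c:\text{some }p''\leq p'\text{ with }p''\res\xi_m\in G_{\xi_m}\text{ forces }c\in\dot A_m\}
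\]
belongs to the good model $N[G_{\xi_m}]$. If $A$ has no member based at $t_m$, put $p_m=p'$. Otherwise some $c'\in A$ answers $R_m$. Then $c'\in N$, so by elementarity a witness $p''$ to $c'\in A$ can be found in $N[G_{\xi_m}]\cap\bp_\eta=N\cap\bp_\eta$. Taking the $\mathcal D_m$ to be open, as we may, we put $p_m=p''$. This defines $\dot p_m$. The inductive hypothesis, applied to $\dot p_m\res\xi_{m+1}$, now gives $q_{m+1}$.

Let $r=\bigcup_mq_m$, with trivial coordinates from $\sup_m\xi_m$ on. Then $r$ forces $\dot p_m\res\xi_l\in\dot G_{\xi_l}$ for all $m$ and $l$. The support of a condition in $N\cap\bp_\eta$ is contained in $N\cap\eta$, so $r$ forces every $\dot p_m$, and also $\dot p$, into $\dot G_\eta$. By (a), $r$ is $(N,\bp_\eta)$-generic.

Finally, let $r\in G_\eta$ and suppose that $\dot A_m[G_\eta]$ contains a pattern based at $t_m$. Some $p''\leq p_m$ in $G_\eta$ forces this, so the second alternative in (b) fails. The first alternative then puts an answer to $R_m$ in $\dot A_m[G_\eta]$. Hence $N[G_\eta]$ is good.
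\end{proof}

\begin{Prop}\label{prop:cc}
Every stage $\bp_\eta$ of a separating iteration is proper and has the $\aleph_2$-chain condition.
\end{Prop}

\begin{proof}
By Theorem~\ref{thm:ground}, the trivial condition of $\bp_0$ is $N$-good for every $N$ as above. So properness is the case $\xi=0$ of Lemma~\ref{lem:iteration}.

For the chain condition we recall the argument of \cite[Section 2]{Abraham}, to make clear that it uses only the properness of $\bp_\eta$ itself. Given conditions $p_\nu$ for $\nu<\omega_2$, take countable $N_\nu\prec H_\theta$ as above containing $p_\nu$ and $\eta$. By CH we may assume that the sets $N_\nu\cap\omega_2$ form a $\Delta$-system with root $R$. We may also assume that the $N_\nu$ are isomorphic as $\in$-structures with constants for $p_\nu$, $\eta$, the iteration, and the members of $R$. Fix $\nu$, let $\zeta_0=\sup(N_\nu\cap\omega_2)$, and choose $\mu\neq\nu$ with $N_\mu\cap\zeta_0=R$. Let $h\co N_\nu\to N_\mu$ be the isomorphism, and put $\zeta=\min(\zeta_0,\eta)$.

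Let $G$ be a generic filter containing an $(N_\nu,\bp_\eta)$-generic extension of $p_\nu$. We show by induction on $\xi\leq\zeta$ that $h(p)\res\xi\in G_\xi$ for all $p\in G\cap N_\nu$. Limit stages are immediate, and so is the step from $\xi$ to $\xi+1$ when $\xi\notin R$, since then $\xi$ is outside the support of $h(p)$. Let $\xi\in R$. There are $p'\in G\cap N_\nu$ and a finite code $a\in N_\nu$ such that $p'\res\xi\Vdash p(\xi)=\check a$. This code is built from countable ordinals and rationals, so $h(a)=a$. Hence $h(p')\res\xi\Vdash h(p)(\xi)=\check a$. By induction $h(p')\res\xi\in G_\xi$, so $p(\xi)$ and $h(p)(\xi)$ have the same value. This completes the induction.

In particular, $p_\mu\res\zeta$ and $p_\nu\res\zeta$ are compatible. The support of $p_\nu$ is contained in $\zeta$, so $p_\mu$ and $p_\nu$ are compatible.
\end{proof}

\subsection{The final model}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
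A sequence $\vec F$ is coded by a subset of the ground-model set $\Lambda\times\mathcal B$, which has size $\aleph_1$. Each iterand is also a subset of a fixed ground-model set of size $\aleph_1$. By Proposition~\ref{prop:cc} and $2^{\aleph_1}=\aleph_2$, it follows inductively that each stage of a separating iteration has a dense subset of size at most $\aleph_2$ and at most $\aleph_2$ nice names for codes. The usual bookkeeping therefore gives a separating iteration of length $\omega_2$ in which every code that appears at an intermediate stage is used at some later stage.

Let $G$ be generic for it. By Proposition~\ref{prop:cc}, cardinals are preserved, and every code in $V[G]$ appears at an intermediate stage. In $V[G]$, the tree manifold $M$ satisfies (i) and (iii) of the theorem by Proposition~\ref{prop:notcwh}. It remains to prove (ii).

Let $\vec F$ be a sequence of closed sets in $V[G]$, with chosen codes, and let $g$ be the generic filter of a stage at which these codes are used. Let $\Omega_\ka$ be the union of the interiors of the basic sets that occur in the $\ka$th coordinate of a member of $g$. By (Q1), $\Omega_\ka\cap\Omega_\kb=\varnothing$. Every point of $F_\ka\ssm F_\kb$ lies in a basic set missing $F_\kb$. So Lemma~\ref{lem:dense}(i) and the absoluteness of \eqref{eq:absolute} give, in $V[G]$,
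\begin{equation}\label{eq:cover}
F_\ka\ssm F_\kb\subseteq\Omega_\ka .
\end{equation}

Suppose that $A_0,A_1\subseteq M$ and that each misses the closure of the other. Take $F_{(m,i)}=\cl(A_i)$ for all $m$. By \eqref{eq:cover}, $\Omega_{(0,0)}$ and $\Omega_{(0,1)}$ are disjoint neighborhoods of $A_0$ and $A_1$. This property is equivalent to hereditary normality \cite[Theorem 2.1.7]{Engelking}.

To see that every subspace is countably paracompact, it is enough to treat open subspaces $O\subseteq M$. By \cite[Theorem 5.2.1]{Engelking}, we must show the following: if $\langle A_m\rangle$ is a decreasing sequence of relatively closed subsets of $O$ with empty intersection, then the $A_m$ have open neighborhoods whose closures in $O$ have empty intersection. Put
\[
F_\infty=M\ssm O,\qquad F_{(m,0)}=A_m\cup F_\infty,\qquad F_{(m,1)}=F_\infty .
\]
Code $F_{(m,0)}$ by the set $I_m$ of all basic sets missing it, and code $F_\infty$ by $\bigcup_mI_m$. With these codes, the hypothesis of Lemma~\ref{lem:dense}(ii) on $\vec F$ holds in the intermediate model as well. That lemma and the absoluteness of \eqref{eq:absolute} show that the sets $\Omega_{(m,1)}$ cover $O$. By \eqref{eq:cover}, $\Omega_{(m,0)}$ contains $A_m$, and its closure misses $\Omega_{(m,1)}$. Hence no point of $O$ lies in the closures of all the $\Omega_{(m,0)}$, as required.
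\end{proof}

Corollary~\ref{maincor} follows from Theorems~\ref{thm:L} and~\ref{mainthm}.

\begin{Rem}
A single model refutes both parts of Question~\ref{que:nyikos} in all dimensions $n\geq2$. Let $M$ be the surface given by Theorem~\ref{mainthm}. By Dowker's theorem \cite{Dowker}, the product of a normal countably paracompact space with a compact metrizable space is normal and countably paracompact. This applies to $M\times\mathbb S^k$ for $k\geq1$, which contains a closed copy of $M$ and so is not collectionwise Hausdorff.
\end{Rem}

\begin{Rem}
In the terminology of \cite{FBV}, the unique end of $M$ is neither short nor long. It is not short because $M$ is not Lindel\"of, and it is not long because every countably infinite subset of $D$ accumulates at it. So for $n=2$, the end dichotomy property is the only hypothesis of the general bagpipe theorem that $M$ fails.
\end{Rem}

Our example is not separable, and our forcing is not designed to preserve CH. We do not know whether a normal manifold that is not collectionwise Hausdorff can be separable, or can exist under CH.

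\end{document}
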